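\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}[1]{\mathrm{GL}_{#1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Oberlin's curvature condition and Fourier restriction for submanifolds of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the $L^2$ Fourier restriction problem for arbitrary smooth $d$-dimensional submanifolds of $\R^n$. It shows that, apart from the endpoint, Knapp's example is the only obstruction to an $L^2 \rightarrow L^q$ extension estimate when $q > 2\min\{d,\sqrt{2n}\} + 2$. The submanifold may be degenerate in any way, and for fixed $d$ the threshold stays bounded as the codimension grows. The method also gives sharp $L^p \rightarrow L^q$ estimates for a range of $p>2$. As an application, the Stein--Tomas inequality with affine measure is proved, up to the endpoint, for every smooth submanifold with $n \geq d(d+2)/2$. The proof is a broad--narrow induction in which the narrow case is controlled by a stationarity argument from the theory of secant varieties.
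\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and statement of results}

Let $1 \leq d < n$, let $\mathcal O \subset \R^d$ be open, and let $\gamma : \mathcal O \rightarrow \R^n$ be smooth. A measure $d\mu = w \, dt$ on $\mathcal O$ will be called admissible when $w \approx |F|^{\vartheta}$ for some smooth vector-valued function $F$ and some $\vartheta > 0$. Lebesgue measure, surface measure and affine measure are all admissible. For compact $K \subset \mathcal O$, the extension operator is
\[ E f(x) := \int_K e^{i x \cdot \gamma(t)} f(t) \, d\mu(t), \]
and the restriction problem asks for which exponents
\begin{equation} \| E f \|_{L^q(\R^n)} \leq C \| f \|_{L^p(\mu)}. \label{ext} \end{equation}
Knapp's example shows that \eqref{ext} forces $\mu(K \cap \gamma^{-1}(B)) \lesssim |B|^{p'/q}$ for all convex bodies $B \subset \R^n$. One is thus led to the affine curvature condition of Oberlin \cite{oberlin2003},
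\begin{equation} \mu(\gamma^{-1}(B)) \leq C |B|^{1/\sigma} \quad \mbox{for all convex bodies } B \subset \R^n. \label{oberlin} \end{equation}
For $p = 2$, the basic question is whether \eqref{oberlin} is also sufficient, that is, whether it implies \eqref{ext} for all $q > 2\sigma$.

The Stein--Tomas theorem \cite{tomas1975} gives a positive answer for hypersurfaces of nonvanishing curvature. Sharp results are also known for curves \cite{drury1985,stovall2016}, for convex hypersurfaces of finite type \cite{iosevich1999}, and, by the work of Ikromov and M\"uller \cite{im2016}, for surfaces of finite type in $\R^3$. In intermediate dimensions, the literature has concentrated on quadratic submanifolds satisfying special hypotheses (see \cite{mockenhaupt1996,bll2017,cmp2024,clmp2025}), on particular low dimensions \cite{dv2026}, and on group orbits \cite{hhh2026}. There are two standard methods, and neither applies in general. The uniform decay rate of $E1$ gives the wrong exponent even for the twisted cubic. The method of Prestini \cite{prestini1978} and Christ \cite{christ1985} changes variables by the map $(t_1,\ldots,t_m) \mapsto \sum \gamma(t_i)$, and in its usual form it needs $n = md$ and an explicit understanding of the Jacobian.

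Gressman \cite{gressman2021} overcame the analogous difficulty for $L^p$-improving inequalities by replacing explicit Jacobians with Brascamp--Lieb weights. The present paper removes it for the restriction problem. Let $d_*$ be the largest integer such that
\[ d_* \leq d \quad \mbox{and} \quad d_*(d_*+1) \leq 2n, \]
so that $d_* \leq \min \{ d, \sqrt{2n} \}$. The main result is the following.

\begin{theorem} \label{mainthm}
Suppose $\gamma$ is smooth, $\mu$ is admissible, and \eqref{oberlin} holds for some $\sigma \geq d_*+1$. Let
\begin{equation} m := \left\lfloor \frac{\sigma + d_*}{2} \right\rfloor + 1. \label{mdef} \end{equation}
Then \eqref{ext} holds for every compact $K \subset \mathcal O$ whenever
\[ q > \sigma p' \quad \mbox{and} \quad q > \sigma + m. \]
\end{theorem}

One always has $d_* < m \leq \sigma$. The second condition is therefore redundant for $p \leq 2$. More generally it is redundant for $p \leq 1 + \sigma/m$, and this bound tends to $3$ as $\sigma / d_* \rightarrow \infty$.

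For $p=2$, Theorem \ref{mainthm} gives a formula for the critical exponent. Given $t_0 \in \mathcal O$, let $\sigma(t_0)$ be the infimum of those $\sigma$ for which \eqref{oberlin} holds after $\mu$ is restricted to some neighborhood of $t_0$. Let $q(t_0)$ be the infimum of those $q$ for which \eqref{ext} holds with $p = 2$ on some compact neighborhood of $t_0$.

\begin{theorem} \label{exponentthm}
For every smooth $\gamma$, every admissible $\mu$ and every $t_0 \in \mathcal O$,
\[ 2 \sigma(t_0) \leq q(t_0) \leq \max \{ 2 \sigma(t_0), 2 d_* + 2 \}. \]
In particular, $q(t_0) = 2 \sigma(t_0)$ as soon as either side exceeds $2d_*+2$.
\end{theorem}

When the codimension is moderately large, the lower bound on $\sigma$ is automatic. Let $Q$ be the sum of the degrees of $n$ distinct nonconstant monomials in $d$ variables, chosen to make this sum as small as possible. Gressman \cite{gressman2019} showed that no nonzero measure on an immersed submanifold satisfies \eqref{oberlin} with $\sigma < Q/d$. He also constructed the affine measure $\mu_{\mathcal A}$ belonging to the exponent $Q/d$. If $n \geq d(d+2)/2$, then $d_* = d$ and $Q \geq 2n - d \geq d(d+1)$. So in these dimensions Theorem \ref{exponentthm} determines the $L^2$ restriction exponent of surface measure on \emph{every} smooth submanifold. There is also an affine version.

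\begin{theorem} \label{affinethm}
Suppose $n \geq d(d+2)/2$. Let $\gamma$ be any smooth immersion and let $\mu = \mu_{\mathcal A}$. Then the conclusion of Theorem \ref{mainthm} holds with $\sigma = Q/d$. In particular,
\begin{equation} \| E f \|_{L^q(\R^n)} \leq C \| f \|_{L^2(\mu_{\mathcal A})} \quad \mbox{for all } q > \frac{2Q}{d}. \label{affinest} \end{equation}
If $\mu_{\mathcal A}(K) > 0$, then \eqref{affinest} fails for every $q < 2Q/d$.
\end{theorem}

Near a point where the derivatives of $\gamma$ are generic, $\mu_{\mathcal A}$ is comparable to surface measure. Theorem \ref{affinethm} thus contains the Stein--Tomas theorem, up to the endpoint, for generic submanifolds in all of these dimensions.

Two questions are not settled here. One is the endpoint $q = \sigma p'$. The other is whether $q(t_0) = 2\sigma(t_0)$ when $\sigma(t_0) < d_* + 1$. Section \ref{thresholdsec} explains why the second lies beyond the present method.

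The proof uses the broad--narrow dichotomy of Bourgain and Guth \cite{bg2011}. At a given $x$, either $Ef(x)$ receives large contributions from $m$ pieces of the submanifold whose tangent spaces are in good position, or the large contributions come from near an algebraic variety depending on $x$. The first case is handled by the Hausdorff--Young inequality. The usual difficulty with the second is that there are too many varieties to sum over. The key observation here is that the relevant variety is determined by at most $m$ of its own points, where $m$ is about $\sigma/2$ rather than $n$. The sum over varieties then costs only a constant when $q \geq pm$. The observation rests on the stationarity argument of \r{A}dlandsvik \cite{adlandsvik1988}, which was rediscovered by Nenashev \cite{nenashev2017} and developed by Blomenhofer and Casarotti \cite{bc2023}.

\subsection{Outline and notation}

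Section \ref{spansec} proves a quantitative form of the stationarity argument and deduces the broad--narrow dichotomy, Lemma \ref{selectlem}. Section \ref{jacsec} contains two facts about polynomial maps which together convert \eqref{oberlin} into a lower bound for a Jacobian. Section \ref{proofsec} proves Theorem \ref{mainthm}, and Section \ref{appsec} proves Theorems \ref{exponentthm} and \ref{affinethm}. Section \ref{appendix} is an appendix containing a covering lemma and a multiplicity bound, both elementary.

Write $A \lesssim B$ when $A \leq CB$ for a constant $C$ whose dependence is specified in context, and $A \approx B$ when $A \lesssim B \lesssim A$. Let $U := [0,1)^d$ and $U^* := [-1,2]^d$. Dyadic cubes are half-open and contained in $U$. For a subspace $L \subset \R^n$, $\pi_L$ is the orthogonal projection onto $L^\perp$. Throughout Sections \ref{spansec}--\ref{proofsec}, $m > d_*$ is an integer and
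\[ b := m - \frac{d_*-1}{2}. \]
Two standard facts about polynomials of bounded degree will be used freely. First, their $C^k$ norms on any two fixed real or complex cubes are comparable, for all $k \geq 0$. Second, the supremum of a product over a fixed cube is comparable to the product of the suprema.

\section{Spans of subspaces and the broad--narrow dichotomy}
\label{spansec}

\subsection{Stationarity}

Consider the span of the ranges of a polynomial matrix $A(z)$ at $m$ points of a set $V$. The next proposition shows that the span can be small only because of a single subspace $L_0$, and that $L_0$ can be recovered from at most $m$ points of $V$.

\begin{proposition} \label{statprop}
Let $A(z)$ be a polynomial matrix on $\R^d$ with $n$ rows and with rank at most $d$ everywhere. Let $V \subset \R^d$ be a nonempty set whose Zariski closure is irreducible, and let
\[ s_i := \max_{z_1,\ldots,z_i \in V} \rank \left[ A(z_1) \ \cdots \ A(z_i) \right], \qquad s_0 := 0. \]
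Then there are integers $1 \leq j \leq m$ and $r \geq 0$, a subspace $L_0 \subset \R^n$, and points $z_1,\ldots,z_j \in V$ with the following properties. Here $P_L(z)$ is the vector of all $(r+1) \times (r+1)$ minors of $\pi_L A(z)$.
\begin{enumerate}
\item $\dim L_0 + b r \leq s_m$.
\item $P_{L_0}$ vanishes on $V$.
\item If each $y_i$ is sufficiently close to $z_i$, and $L, L'$ are subspaces of dimension $\dim L_0$ sufficiently close to $L_0$, then
\begin{equation} \dist(L,L') \lesssim \sum_{i=1}^j \left( |P_L(y_i)| + |P_{L'}(y_i)| \right). \label{determine} \end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the Zariski closure of $V$ and let $W(z)$ be the range of $A(z)$. Call a tuple of points of $X$ generic if, for each $i$, any $i$ of its spaces $W(z)$ span a space of dimension $s_i$. Each power $X^k$ is irreducible and contains $V^k$ as a Zariski dense subset. Hence the generic tuples form a nonempty Zariski open subset of $X^k$, and this subset meets $V^k$. Let $r_i := s_i - s_{i-1}$. For a generic tuple $(z_0,\ldots,z_i)$,
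\begin{equation} r_{i+1} = s_1 - \dim \Big( W(z_0) \cap \sum_{l=1}^i W(z_l) \Big), \label{increment} \end{equation}
so the sequence $r_i$ is nonincreasing.

It is impossible that $r_i \geq d_* + 2 - i$ for all $1 \leq i \leq d_*+1$. Indeed, this would give $d \geq r_1 \geq d_*+1$ and $n \geq s_{d_*+1} \geq (d_*+1)(d_*+2)/2$, contrary to the definition of $d_*$. Since $m > d_*$, the sequence $r_1,\ldots,r_{m+1}$ therefore cannot be strictly decreasing. Let $j$ be the largest index in $\{1,\ldots,m\}$ with $r_j = r_{j+1}$, and call the common value $r$. Then
\[ r_i \geq r \ \mbox{ for } i \leq j+1, \qquad r_i \geq m+1-i \ \mbox{ for } j < i \leq m+1, \]
and the same impossibility shows that $r \leq d_*$. Let $k := m - j$. If $k \geq 1$, then
\begin{align*}
s_m - s_j - (b-j) r & \geq r + \frac{k(k-1)}{2} - kr + \frac{r(r-1)}{2} \\ & = \frac{(r-k)(r-k+1)}{2} \geq 0.
\end{align*}
If $k = 0$, then $(b-j) r \leq 0$. In both cases,
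\begin{equation} (s_j - jr) + b r \leq s_m. \label{count} \end{equation}

Choose a generic tuple $(z_0,\ldots,z_j)$ in $V^{j+1}$. Let $Y$ be the sum of $W(z_1),\ldots,W(z_j)$, let $Y_i$ be the same sum with $W(z_i)$ omitted, and set $L_0 := \bigcap_{i=1}^j Y_i$. The natural map $Y \rightarrow \bigoplus_i Y/Y_i$ has kernel $L_0$. It is surjective, because $W(z_i)$ maps onto the $i$-th summand and to zero in the others. Each summand has dimension $r$, so $\dim L_0 = s_j - jr$. The first conclusion now follows from \eqref{count}.

By \eqref{increment} and the equality $r_j = r_{j+1}$, the nested spaces $W(z_0) \cap Y_i \subset W(z_0) \cap Y$ both have dimension $s_1 - r$. They are therefore equal for every $i$, which means that $W(z_0) \cap Y \subset L_0$. Thus $\pi_{L_0} A(z_0)$ has rank at most $r$. With $z_1,\ldots,z_j$ fixed, this holds for all $z_0$ in a nonempty Zariski open subset of $X$, and hence on all of $X$. This is the second conclusion.

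For the third, choose for each $i$ a basis of $Y_i$ from among the columns of the matrices $A(z_l)$ with $1 \leq l \leq j$ and $l \neq i$. If $\mathbf B = (B_1,\ldots,B_j)$ is a tuple of matrices close to $(A(z_1),\ldots,A(z_j))$, let $Y_i(\mathbf B)$ be the span of the corresponding columns of $\mathbf B$. The positive semidefinite matrix $H(\mathbf B) := \sum_i \pi_{Y_i(\mathbf B)}$ depends smoothly on $\mathbf B$, and its kernel at the base point is $L_0$. So the spectral subspace $\mathcal L(\mathbf B)$ belonging to its $\dim L_0$ smallest eigenvalues is also a smooth function of $\mathbf B$ near the base point.

Each $\pi_{L_0} A(z_i)$ has rank exactly $r$, since $W(z_i)$ maps onto $Y/Y_i$. For $L$ near $L_0$ and $y_i$ near $z_i$, the first $r$ singular values of $\pi_L A(y_i)$ are therefore bounded below, and the others are $\lesssim |P_L(y_i)|$. Removing the latter produces matrices $B_i$ such that
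\[ |B_i - A(y_i)| \lesssim |P_L(y_i)| \quad \mbox{and} \quad \rank \pi_L B_i \leq r. \]
The space spanned by $L$ and the ranges of the $B_l$, $l \neq i$, has dimension at most $\dim L_0 + (j-1) r = s_{j-1}$. It contains $Y_i(\mathbf B)$, which has exactly this dimension. Consequently $L \subset Y_i(\mathbf B)$ for every $i$, and so $L = \mathcal L(\mathbf B)$. It follows that
\[ \dist \big( L, \mathcal L(A(y_1),\ldots,A(y_j)) \big) \lesssim \sum_{i=1}^j |P_L(y_i)|. \]
The same holds for $L'$, and \eqref{determine} follows.
\end{proof}

\subsection{Broad and narrow tests}

A \emph{rank datum} consists of a nonzero polynomial $P$ on $\R^d$ and finitely many pairs $(A_a,n_a)$. Here $A_a$ is a matrix as in Proposition \ref{statprop}, $n_a$ is a real number, and it is required that
\begin{equation} \dim L + b \max_{z \in \R^d} \rank \pi_L A_a(z) \geq n_a \quad \mbox{for all subspaces } L \subset \R^n. \label{blcond} \end{equation}
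This condition is modeled on the finiteness criterion for Brascamp--Lieb constants \cite{bcct2008}. A tuple $(z_1,\ldots,z_m)$ is called \emph{transverse} if $P(z_i) \neq 0$ for each $i$ and
\[ \rank \left[ A_a(z_1) \ \cdots \ A_a(z_m) \right] \geq n_a \quad \mbox{for each } a. \]
Transverse tuples form an open set.

Fix a rank datum. Also fix, in each Grassmannian of $\R^n$, a countable family of closed balls whose interiors form a base. There are two kinds of test, each of which assigns a value to a complex measure $\omega$ on $U$.

A \emph{broad test} consists of an integer $M \geq 1$ and dyadic cubes $\tau_1,\ldots,\tau_m$ such that every point of $\overline{\tau_1} \times \cdots \times \overline{\tau_m}$ is transverse. Its value is
\[ M \prod_{i=1}^m |\omega(\tau_i)|^{1/m}. \]

A \emph{narrow test} consists of an integer $M \geq 1$, dyadic cubes $\tau_1,\ldots,\tau_j$ with $1 \leq j \leq m$, and a family $\{P_L\}_{L \in \mathcal K}$ of polynomials, none identically zero. It is required that \eqref{determine} hold for all $y_i \in \tau_i$ and all $L,L' \in \mathcal K$. The family must have one of two forms. Either $\mathcal K$ is a point and $P_L = P$, or $\mathcal K$ is one of the fixed balls and $P_L$ is the vector of $(r+1) \times (r+1)$ minors of $\pi_L A_a$ for some $a$ and $r$. There are only countably many narrow tests.

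The value of a narrow test depends on a dyadic number $\delta \leq 1$, its \emph{resolution}. Let $\mathcal K_\delta$ be a maximal $\delta$-separated subset of $\mathcal K$. For $L \in \mathcal K_\delta$, let $Z_L$ be the union of the dyadic cubes of side $\delta$ whose closures contain a zero of $P_{L'}$ for some $L' \in \mathcal K$ with $\dist(L,L') \leq \delta$. The value of the test is
\[ M \max_{L \in \mathcal K_\delta} \prod_{i=1}^j |\omega(\tau_i \cap Z_L)|^{1/j}. \]
Since $|P_L| \lesssim \delta$ on $Z_L$, the inequality \eqref{determine} implies that
\begin{equation} \sum_{L \in \mathcal K_\delta} \prod_{i=1}^j \chi_{\tau_i \cap Z_L}(y_i) \lesssim 1 \quad \mbox{for all } y_1,\ldots,y_j, \label{overlap} \end{equation}
with a constant which depends on the test but not on $\delta$.

\begin{lemma} \label{selectlem}
Assign a resolution to each narrow test in any manner. Then there is a finite collection of tests such that, for every complex measure $\omega$ on $U$, at least one of them has value at least $|\omega(U)|$.
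\end{lemma}

\begin{proof}
It suffices to consider measures with $|\omega(U)| = 1$. Each gives a function $\tau \mapsto |\omega(\tau)|$ from the dyadic cubes to $[0,\infty]$. The closure of the set of these functions is compact in the product topology. It is therefore enough to find, for each $\Lambda$ in this closure, one test whose value is at least $1$ for all $\omega$ in some neighborhood of $\Lambda$.

Call a cube large if $\Lambda(\tau) > 0$. The cube $U$ is large, and every large cube has a large child. Let $V$ be the set of points each of whose neighborhoods contains a large cube. Then the closure of every large cube meets $V$.

Suppose that the cubes $\tau_1,\ldots,\tau_j$ of some narrow test are large, and that
\begin{equation} P_{L_0} = 0 \mbox{ on } V \cap \overline{\tau_i} \mbox{ for some } L_0 \in \mathcal K \mbox{ and all } i. \label{capture} \end{equation}
Choose the integer $M$ of the test so that $\Lambda(\tau_i) > 2/M$ for each $i$. Whatever the resolution $\delta$ of the resulting test, there is an $L \in \mathcal K_\delta$ within distance $\delta$ of $L_0$. The set $\tau_i \setminus Z_L$ is then a finite union of dyadic cubes whose closures miss $V$, and $\Lambda$ vanishes on these cubes. Hence $|\omega(\tau_i \cap Z_L)| > 1/M$ for all $\omega$ near $\Lambda$, as required. Likewise, a broad test whose cubes are large does the job once $M$ is large enough. It remains to show that one of these two situations occurs.

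If $P$ vanishes on $V$, then \eqref{capture} holds with $j = 1$, $\tau_1 = U$ and $P_L = P$. Otherwise, among the nonempty relatively open subsets of $V \cap \{ P \neq 0 \}$, choose one, $V'$, whose Zariski closure is minimal. This closure is irreducible. Indeed, if it were a union of proper closed subsets $X_1$ and $X_2$, then $V' \setminus X_1$ would contradict minimality.

Consider the numbers $s_m$ of Proposition \ref{statprop} for the set $V'$ and the matrices $A_a$. If $s_m \geq n_a$ for every $a$, then a tuple in $(V')^m$ which is generic for all the $A_a$ is transverse. Large cubes sufficiently near its points give a broad test.

If instead $s_m < n_a$ for some $a$, apply Proposition \ref{statprop} to $A_a$. Since $\dim L_0 + br < n_a$, the condition \eqref{blcond} shows that $P_{L_0}$ is not identically zero. The same is true of $P_L$ for $L$ near $L_0$. Take a small ball $\mathcal K$ containing $L_0$. Take large cubes $\tau_i$ so near the points $z_i$ that \eqref{determine} holds and $V \cap \overline{\tau_i} \subset V'$. These data form a narrow test satisfying \eqref{capture}.
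\end{proof}

\section{Knapp examples and Jacobians of polynomial maps}
\label{jacsec}

For a polynomial map $\Gamma : \R^d \rightarrow \R^n$, define
\[ G(\Gamma) := \sup_{z \in \overline U} \det \left( I + \Gamma'(z)^T \Gamma'(z) \right)^{1/2}. \]
Let $\bigwedge^k \Gamma'$ be the array of $k \times k$ minors of $\Gamma'$. Let $\Delta_k$ be the supremum of its Euclidean norm over $\overline U$, with $\Delta_0 := 1$. At any point, $|\bigwedge^k \Gamma'|$ is comparable to the product of the $k$ largest singular values of $\Gamma'$. In particular, $G(\Gamma) \approx \max_k \Delta_k$. The largest $k$ with $\Delta_k \neq 0$ will be denoted $\rho$.

\subsection{A Knapp example at the square root scale}

On a paraboloid dilated by $\lambda$, a cap of radius $\lambda^{-1/2}$ in the parameter space is flat to within $O(1)$. The following lemma finds such a cap for an arbitrary polynomial map. In general the cap is curved in the parameter space.

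\begin{lemma} \label{halflem}
Let $\Gamma$ have degree at most $D$, and let $U' \subset \overline U$ be a cube of side $c_0$. There is a matrix $S \in \GL{n}(\R)$ and an injective holomorphic map $\Psi$ from the unit polydisc into $\C^d$, sending real points into $U'$, such that
\[ |\det S| \approx |\det \Psi'| \approx G(\Gamma)^{-1/2} \quad \mbox{and} \quad \left| S \left( \Gamma \circ \Psi - \Gamma(\Psi(0)) \right) \right| \lesssim 1 \]
throughout the polydisc. The constants depend only on $d$, $n$, $D$ and $c_0$.
\end{lemma}

\begin{proof}
Let $z_0$ maximize $\prod_{k \leq \rho} |\bigwedge^k \Gamma'|^2$ on the closed middle half of $U'$. Then $|\bigwedge^k \Gamma'(z_0)| \approx \Delta_k$ for every $k$. After rotating the source and the target, assume that $\Gamma'(z_0)$ is diagonal with entries $\alpha_1 \geq \cdots \geq \alpha_d \geq 0$. Put $\lambda_k := \max\{1,\alpha_k\}$, so that $G(\Gamma) \approx \prod_k \lambda_k$. All $k \times k$ minors of $\Gamma'$ are $O(\alpha_1 \cdots \alpha_k)$ on the complex unit ball about $z_0$. For $k \leq \rho$, the leading principal $k \times k$ minor therefore has magnitude $\approx \alpha_1 \cdots \alpha_k$ on a complex ball of radius $\approx 1$ about $z_0$.

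For $1 \leq k \leq d$, let $k' := \min\{k-1,\rho\}$. On this ball, let
\[ X_k = \partial_k + \sum_{l \leq k'} c_{kl}(z) \partial_l \]
be the holomorphic vector field which annihilates the components $\Gamma_1,\ldots,\Gamma_{k'}$. By Cramer's rule, each $c_{kl}$ is, up to sign, a $k' \times k'$ minor divided by the leading one. It is thus bounded, real at real points, and zero at $z_0$. Each component of $X_k \Gamma$ is zero or a $(k'+1) \times (k'+1)$ minor divided by the leading $k' \times k'$ minor. Therefore $|X_k \Gamma| \lesssim \alpha_k$.

On a polydisc of radius $\approx 1$, define
\[ \Psi_0(\zeta) := \exp(\zeta_d X_d) \circ \cdots \circ \exp(\zeta_1 X_1) (z_0). \]
This map is bounded and holomorphic, and $\Psi_0'(0) = I$. After the radius is reduced by a constant factor, it is injective, has Jacobian $\approx 1$, and sends real points into $U'$. Write $\Gamma \circ \Psi_0 - \Gamma(z_0) = \sum_k H_k$, where
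\[ H_k(\zeta) := \Gamma(\Psi_0(\zeta_1,\ldots,\zeta_k,0,\ldots,0)) - \Gamma(\Psi_0(\zeta_1,\ldots,\zeta_{k-1},0,\ldots,0)). \]
The function $H_k$ is an increment of $\Gamma$ along $X_k$, so $|H_k| \lesssim \alpha_k$. It depends only on $\zeta_1,\ldots,\zeta_k$.

Suppose that $|\zeta_l| \leq c \lambda_l^{-1/2}$ for all $l$, with $c$ a small constant. Then $\zeta_1,\ldots,\zeta_k$ are all at most $c \lambda_k^{-1/2}$ in magnitude. By Cauchy's estimates, $H_k$ differs from its linear part by $O(\alpha_k / \lambda_k) = O(1)$. Summing in $k$ gives
\[ \Gamma(\Psi_0(\zeta)) - \Gamma(z_0) = (\alpha_1 \zeta_1,\ldots,\alpha_d \zeta_d,0,\ldots,0) + O(1). \]
The lemma follows by taking $\Psi(\zeta) := \Psi_0(c \lambda_1^{-1/2} \zeta_1,\ldots,c \lambda_d^{-1/2} \zeta_d)$ and taking $S$ to be diagonal with entries $\lambda_1^{-1/2},\ldots,\lambda_d^{-1/2},1,\ldots,1$.
\end{proof}

\subsection{Balanced sequences}

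Let $J_\Gamma(z_1,\ldots,z_m)$ be the largest magnitude of an $n \times n$ minor of the matrix $[\Gamma'(z_1) \ \cdots \ \Gamma'(z_m)]$. The goal is to bound $J_\Gamma$ from below after $\Gamma$ has been put in a good position by a linear map. The position is defined by an extremal property, as in the minimum vector description of the Brascamp--Lieb constant \cite[Lemma 1]{gressman2021}.

Call a sequence $\Gamma_\ell$ of polynomial maps of bounded degree \emph{balanced} if, for each fixed $S \in \GL{n}(\R)$,
\begin{equation} |\det S| \, G(\Gamma_\ell)^b \leq 2 \, G(S \Gamma_\ell)^b \quad \mbox{for all sufficiently large } \ell. \label{balanced} \end{equation}

\begin{lemma} \label{balancelem}
For every balanced sequence there are a subsequence and a rank datum such that, on each compact set of transverse tuples,
\begin{equation} J_{\Gamma_\ell} \gtrsim G(\Gamma_\ell)^b \label{jaclower} \end{equation}
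for all large $\ell$ in the subsequence, with a constant independent of $\ell$.
\end{lemma}

\begin{proof}
The index $\ell$ will usually be suppressed. Pass to a subsequence along which $\rho$ is constant and $\bigwedge^k \Gamma' / \Delta_k$ converges to a polynomial $M_k \not\equiv 0$ for each $k \leq \rho$. Let $P := \prod_{k \leq \rho} |M_k|^2$. Put $\alpha_k := \Delta_k / \Delta_{k-1}$ for $k \leq \rho$ and $\alpha_k := 0$ for $k > \rho$. On any compact subset of $\{P \neq 0\}$, the $k$-th singular value of $\Gamma'$ is $\approx \alpha_k$ for large $\ell$. In particular, $\alpha_{k+1} \lesssim \alpha_k$.

Pass to a further subsequence along which $\alpha_k$ and $\alpha_{k+1}/\alpha_k$ converge in $[0,\infty]$ for all $k \leq \rho$. The $\alpha_k$ cannot all tend to zero, since then $G(S\Gamma) \rightarrow 1$ for every $S$, contrary to \eqref{balanced}. Let $a_*$ be the largest $k$ with $\alpha_k \not\rightarrow 0$, and let
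\[ \mathcal I := \{ 1 \leq a \leq a_* : \alpha_{a+1} / \alpha_a \rightarrow 0 \}. \]
Then $a_* \in \mathcal I$, and $\alpha_a \rightarrow \infty$ for every other $a \in \mathcal I$. Also $G(\Gamma) \approx \alpha_1 \cdots \alpha_{a_*}$.

Suppose that $z_\ell \rightarrow z$ and $P(z) \neq 0$. Along a subsequence, the right and left singular vectors of $\Gamma'_\ell(z_\ell)$ converge to orthonormal systems $v_1,\ldots,v_d$ and $u_1,\ldots,u_d$. For $a \in \mathcal I$, the gap in the singular values shows that $M_a(z)$ is a nonzero multiple of
\[ (u_1 \wedge \cdots \wedge u_a) \otimes (v_1 \wedge \cdots \wedge v_a). \]
Let $A_a(z)$ be the polynomial matrix whose columns are the contractions of $M_a(z)$ with the standard basis of $\bigwedge^{a-1} \R^n \otimes \bigwedge^a \R^d$. Its range is the span of $u_1,\ldots,u_a$, however the sequence $z_\ell$ and the singular vectors were chosen. By continuity, $A_a$ has rank at most $a \leq d$ everywhere. Set $n_{a_*} := n$, and $n_a := ba$ for the other $a \in \mathcal I$.

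The first task is to verify \eqref{blcond}. Fix a closed ball in $U$ on which $P \neq 0$. Up to a constant independent of $S$ and $\ell$, the supremum defining $G(S \Gamma_\ell)$ is attained at some point $z_\ell$ of this ball. Take a subsequence as above. At $z_\ell$, the quantity $\det(I + (S\Gamma')^T S \Gamma')^{1/2}$ is the volume spanned by the vectors $(v, S \Gamma' v)$ as $v$ runs over the right singular vectors of $\Gamma'$. Divide the $k$-th of these vectors by $\max\{1,\alpha_k\}$ and pass to the limit in \eqref{balanced}. The result is
\begin{equation} |\det S| \lesssim \Big| \bigwedge_{k=1}^d (c_k v_k, c_k' S u_k) \Big|^b. \label{wedge} \end{equation}
Here $c_k = 0$ if $\alpha_k \rightarrow \infty$, and $c_k' = 0$ if $k > a_*$. The numbers $c_k, c_k'$ and the implicit constant are bounded independently of $S$.

Fix $L$ and $a \in \mathcal I$, let $r$ be the maximal rank of $\pi_L A_a$, and let $t > 1$. Suppose first that $\alpha_a \rightarrow \infty$, and take $S$ to be $t^{-1}$ on $L$ and the identity on $L^\perp$. The span of $u_1,\ldots,u_a$ meets $L$ in dimension at least $a - r$. So \eqref{wedge} gives $t^{-\dim L} \lesssim t^{-b(a-r)}$, and letting $t \rightarrow \infty$ yields
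\begin{equation} \dim L + br \geq ba. \label{layer} \end{equation}
Suppose next that $a = a_*$, and take $S$ to be the identity on $L$ and $t$ on $L^\perp$. The vectors in \eqref{wedge} are the columns of a matrix $Y_0 + t Y_1$, where $Y_0$ and $Y_1$ are bounded and $\rank Y_1 \leq r$. Hence $t^{n - \dim L} \lesssim t^{br}$, which gives $\dim L + br \geq n$. This proves \eqref{blcond}. Taking $L = \R^n$ in \eqref{layer} also shows that $n \geq b a_*$ if $\alpha_{a_*} \rightarrow \infty$. Otherwise $\alpha_{a_*} \approx 1$. In both cases $\alpha_{a_*}^n \gtrsim \alpha_{a_*}^{b a_*}$.

By compactness, it suffices to prove \eqref{jaclower} along a sequence of tuples converging to a transverse tuple $(z_1,\ldots,z_m)$, with convergent singular vectors at each of the $m$ points. Let $s(a) := \rank [A_a(z_1) \ \cdots \ A_a(z_m)]$. Then $s(a_*) = n$, and $s(a) \geq ba$ for the other $a \in \mathcal I$. Choose a basis of $\R^n$ from the limiting left singular vectors so that, for each $a \in \mathcal I$, its first $s(a)$ members have index at most $a$. For large $\ell$, the corresponding singular vectors of $\Gamma_\ell'$ have determinant $\gtrsim 1$. Write $a^+$ for the successor of $a$ in $\mathcal I$. Summation by parts in the exponents gives
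\[ J_\Gamma \gtrsim \alpha_{a_*}^{n} \prod_{a \in \mathcal I, \, a < a_*} \left( \frac{\alpha_a}{\alpha_{a^+}} \right)^{s(a)} \gtrsim \alpha_{a_*}^{b a_*} \prod_{a \in \mathcal I, \, a < a_*} \left( \frac{\alpha_a}{\alpha_{a^+}} \right)^{ba} \approx (\alpha_1 \cdots \alpha_{a_*})^b. \]
The right-hand side is comparable to $G(\Gamma)^b$.
\end{proof}

\section{Extension operators: Proof of Theorem \ref{mainthm}}
\label{proofsec}

\subsection{Reduction to an estimate on cells}

Let $m$ be given by \eqref{mdef}. Since $\mu(K) < \infty$, the exponent $p$ may be replaced by $\min\{p,q/m\}$. The inequality $q > \sigma p'$ survives this replacement because $q > \sigma + m$. It may therefore be assumed that
\begin{equation} q \geq mp, \qquad q > \sigma p' \geq m p', \qquad q > 2m. \label{exponents} \end{equation}
Comparable weights give equivalent inequalities, so assume also that $w = |F|^\vartheta$ and that $w \leq 1$ on $K$. Fix
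\[ \epsilon := \frac{1}{p'} - \frac{\sigma}{q} > 0, \qquad \mbox{an integer } N > \frac{2d}{\epsilon}, \qquad \kappa := \frac{1}{N+d}. \]

Give the variable $z_i$ the weight $N^i$. A \emph{cell map} is a polynomial map $\psi : \R^d \rightarrow \R^d$ with components
\[ \psi_i(z) = \delta_i z_i + \varphi_i(z_1,\ldots,z_{i-1}), \]
where $\delta_i > 0$ and $\varphi_i$ has weighted degree at most $N^i$. A \emph{cell} is a set $\Sigma = \psi(\overline U)$. A cell map is a bijection of $\R^d$ with constant Jacobian $|\Sigma|$. Its degree is bounded, so its derivatives of positive order are $O(\diam \Sigma)$ on $U^*$. The reason for the weights is that the composition of two cell maps is again a cell map.

For dyadic $h \leq 1$, let $K_h := \{ t \in K : h/2 < w(t) \leq h \}$. Given a pair $(h,\Sigma)$, write $\nu := h |\Sigma|$. Call the pair \emph{localized} if $\Sigma$ meets $K_h$ and $\diam \Sigma \leq \nu^\kappa \leq 1$. Let $\| h, \Sigma \|_R$ be the norm of the operator
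\[ f \mapsto \int_{K_h \cap \Sigma} e^{i x \cdot \gamma(t)} f(t) \, h \, dt \]
from $L^p(h \, dt)$ to $L^q(B_R)$, where $B_R$ is the ball of radius $R$ about the origin. Finally, let
\[ \mathcal N(\nu_0,R) := \sup \left\{ \nu^{-\epsilon} \| h, \Sigma \|_R : (h,\Sigma) \mbox{ is localized and } \nu \leq \nu_0 \right\}. \]
This is finite, because H\"older's inequality gives $\| h,\Sigma \|_R \leq |B_R|^{1/q} \nu^{1/p'}$.

\begin{proposition} \label{cellprop}
There is a $\nu_0 > 0$ such that $\sup_R \mathcal N(\nu_0,R) < \infty$.
\end{proposition}

Proposition \ref{cellprop} implies Theorem \ref{mainthm}. Indeed, cover $K_h$ by $O(h^{-2d\kappa})$ cubes of side $c h^{2\kappa}$ which meet it. Since $d\kappa \leq 1/2$, these give localized pairs with $\nu \leq \min\{\nu_0,h\}$ when $c$ is small. The contribution of $K_h$ to the norm of $E$ is then $O(h^{\epsilon - 2d\kappa})$. This is summable in $h$ by the choice of $N$.

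The rest of this section proves the proposition by contradiction. If it fails, then for each $\ell$ there is a radius $R_\ell$ such that $\mathcal N_\ell := \mathcal N(1/\ell,R_\ell) \geq \ell$. There is also a localized pair $(h_\ell,\Sigma_\ell)$, with cell map $\psi_\ell$, such that
\begin{equation} \nu_\ell \leq 1/\ell \quad \mbox{and} \quad \nu_\ell^{-\epsilon} \| h_\ell,\Sigma_\ell \|_{R_\ell} \geq \mathcal N_\ell / 2. \label{nearext} \end{equation}
From now on $\ell$ is large and is mostly suppressed. No implicit constant depends on it.

\subsection{A lower bound for the Jacobian}
\label{lowersec}

The definition of $m$ gives $\beta := b - (\sigma+1)/2 > 0$. Fix
\[ \beta_1 := 1 + \frac{\sigma}{\beta} \quad \mbox{and} \quad \beta_2 > \max \left\{ \frac{1}{\vartheta}, \ 2 \sigma, \ \sigma + \frac{\sigma \beta_1}{2} \right\}. \]
Let $\tilde \gamma$ and $\tilde F$ be Taylor polynomials of $\gamma$ and $F$ at a point of $\Sigma \cap K_h$, and put $\Gamma := \tilde \gamma \circ \psi$. Because $\diam \Sigma \leq \nu^\kappa$, their degree can be fixed independently of $\ell$ so that
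\begin{equation} \| \gamma \circ \psi - \Gamma \|_{C^2(U^*)} + \sup_{U^*} | F \circ \psi - \tilde F \circ \psi | \lesssim \nu^{\beta_2}, \qquad \| \Gamma \|_{C^2(U^*)} \lesssim 1. \label{taylor} \end{equation}
The polynomial $\tilde F \circ \psi$ has magnitude $\gtrsim h^{1/\vartheta}$ at some point of $\overline U$, and hence on some cube $U' \subset \overline U$ of side $\approx 1$. Since $\nu \leq h$ and $\beta_2 > 1/\vartheta$, it follows that
\begin{equation} w \circ \psi \gtrsim h \quad \mbox{on } U'. \label{wlower} \end{equation}

The hypothesis \eqref{oberlin} is used only to prove the following inequality. For $T \in \GL{n}(\R)$,
\begin{equation} |\det T| \lesssim \nu^{-\sigma} G(T\Gamma)^{(\sigma+1)/2} \quad \mbox{whenever } G(T \Gamma) \leq \nu^{-\beta_1}. \label{key} \end{equation}
To see this, write $G := G(T\Gamma)$, apply Lemma \ref{halflem} to $T \Gamma$ and $U'$, and let $X := \Psi([-\frac12,\frac12]^d)$. By \eqref{wlower}, $\mu(\psi(X)) \gtrsim \nu G^{-1/2}$. The convex hull of $\Gamma(X)$ has volume $\lesssim G^{1/2} / |\det T|$ and diameter $\lesssim 1$. By \eqref{taylor}, a neighborhood of this hull of width $O(\nu^{\beta_2})$ contains $\gamma(\psi(X))$. So \eqref{oberlin} gives
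\[ \nu^\sigma G^{-\sigma/2} \lesssim \frac{G^{1/2}}{|\det T|} + \nu^{\beta_2}. \]
When $G \leq \nu^{-\beta_1}$, the last term can be absorbed into the left-hand side, and \eqref{key} follows.

Now consider the functional $\Phi(T) := |\det T| \, G(T\Gamma)^{-b}$ on the set of $T$ with $G(T\Gamma) \leq \nu^{-\beta_1}$. This set contains the identity, where $\Phi \approx 1$. By \eqref{key},
\begin{equation} \Phi(T) \lesssim \nu^{-\sigma} G(T\Gamma)^{-\beta} \leq \nu^{-\sigma}. \label{phibound} \end{equation}
Choose $T = T_\ell$ at which $\Phi$ is at least half its supremum. Then $\Phi(T) \gtrsim 1$, so \eqref{phibound} gives $G(T\Gamma) \lesssim \nu^{-\sigma/\beta} = \nu^{1-\beta_1}$. For any fixed $S$ and all large $\ell$, the matrix $ST$ therefore also belongs to the set, and $\Phi(ST) \leq 2 \Phi(T)$. This says exactly that the sequence $T_\ell \Gamma_\ell$ is balanced.

Pass to the subsequence given by Lemma \ref{balancelem}, and fix the corresponding rank datum. Since $J_{T\Gamma} = |\det T| J_\Gamma$, the inequalities \eqref{jaclower} and \eqref{phibound} give
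\begin{equation} J_\Gamma \gtrsim \Phi(T)^{-1} \gtrsim \nu^\sigma \label{jacobian} \end{equation}
on each compact set of transverse tuples.

\subsection{Conclusion of the proof of Proposition \ref{cellprop}}

For $g$ supported in $U \cap \psi^{-1}(K_h)$, let
\[ \mathcal E g(x) := \omega_x(U), \quad \mbox{where } d\omega_x(z) := e^{i x \cdot \gamma(\psi(z))} g(z) \, dz. \]
After a change of variables, \eqref{nearext} says that the norm of $\mathcal E$ from $L^p(dz)$ to $L^q(B_R)$ is at least $\frac12 \nu^{-\sigma/q} \mathcal N_\ell$. The plan is to estimate the $L^q(B_R)$ norm, in $x$, of the value of each test on $\omega_x$.

Consider first a broad test. Push Lebesgue measure on $\tau_1 \times \cdots \times \tau_m$ forward by the map $(z_1,\ldots,z_m) \mapsto \sum_i \gamma(\psi(z_i))$. By \eqref{taylor}, \eqref{jacobian} and the inequality $\beta_2 > 2\sigma$, Lemma \ref{multlem} of the Appendix shows that the result has density $\lesssim \nu^{-\sigma}$. Let $u$ be the exponent dual to $q/m$. By \eqref{exponents}, $u \leq \min\{2,p\}$. By H\"older's inequality and duality, the pushforward of $\prod_i (g \chi_{\tau_i})(z_i) \, dz_i$ has $L^u$ norm $\lesssim \nu^{-\sigma m/q} \| g \|_u^m$. Its Fourier transform is $\prod_i \omega_x(\tau_i)$. The Hausdorff--Young inequality therefore gives
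\begin{equation} \Big\| \prod_{i=1}^m |\omega_x(\tau_i)|^{1/m} \Big\|_{L^q} \lesssim \nu^{-\sigma/q} \| g \|_p \label{broad} \end{equation}
for large $\ell$, with a constant depending on the test.

Consider next a narrow test, and let $\eta > 0$ be small. Recall that $|P_L| \lesssim \delta$ on $Z_L$. By Lemma \ref{coverlem} of the Appendix, if the resolution $\delta$ is small enough, then each $Z_L$ is covered by finitely many cells $\Sigma' \subset U^*$ with
\[ \sum |\Sigma'|^\epsilon \leq \eta \quad \mbox{and} \quad \diam \Sigma' \leq \eta |\Sigma'|^\kappa. \]
This choice of $\delta$ does not involve $\ell$. Each $\psi(\Sigma')$ is a cell with $h |\psi(\Sigma')| = \nu |\Sigma'| \leq \nu$. Its diameter is $\lesssim \diam \Sigma \cdot \diam \Sigma' \leq \eta (\nu |\Sigma'|)^\kappa$. So, for small $\eta$, the pair $(h,\psi(\Sigma'))$ is localized whenever $\psi(\Sigma')$ meets $K_h$. The definition of $\mathcal N_\ell$ and the triangle inequality now give
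\[ \| \omega_x(\tau_i \cap Z_L) \|_{L^q(B_R)} \leq \eta \, \nu^{-\sigma/q} \mathcal N_\ell \, \| g \|_{L^p(\tau_i \cap Z_L)}. \]
Bound the maximum over $L$ by an $\ell^q$ sum and apply H\"older's inequality. This yields
\begin{align*}
& \Big\| \max_{L \in \mathcal K_\delta} \prod_{i=1}^j |\omega_x(\tau_i \cap Z_L)|^{1/j} \Big\|_{L^q(B_R)}^q \\
& \qquad \leq \left( \eta \, \nu^{-\sigma/q} \mathcal N_\ell \right)^q \sum_{L \in \mathcal K_\delta} \Big( \prod_{i=1}^j \int_{\tau_i \cap Z_L} |g|^p \Big)^{q/(pj)}.
\end{align*}
Because $q \geq pm \geq pj$, the overlap bound \eqref{overlap} shows that the last sum is $\lesssim \| g \|_p^q$. The constant depends on the test but not on $\delta$ or $\eta$.

Enumerate the narrow tests by $k = 1,2,\ldots$. By the estimate just proved, the $k$-th test can be assigned a resolution for which its value has $L^q(B_R)$ norm at most $2^{-k-2} \nu^{-\sigma/q} \mathcal N_\ell \| g \|_p$. Apply Lemma \ref{selectlem} with these resolutions. The resulting finite collection of tests does not depend on $\ell$, and $|\mathcal E g(x)|$ is at most the sum of their values. Using \eqref{broad} for the broad tests in the collection gives
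\[ \tfrac12 \mathcal N_\ell \leq C + \tfrac14 \mathcal N_\ell \]
for all large $\ell$ in the subsequence. This contradicts $\mathcal N_\ell \geq \ell$, and completes the proof of Proposition \ref{cellprop} and of Theorem \ref{mainthm}. \qed

\section{Applications of Theorem \ref{mainthm}}
\label{appsec}

\subsection{The critical exponent: Proof of Theorem \ref{exponentthm}}

Suppose that \eqref{ext} holds, and let $B$ be a convex body. Enclose $B$ in a box of comparable volume, and take $f$ to be the indicator function of $\gamma^{-1}(B)$. Then $|Ef| \gtrsim \mu(K \cap \gamma^{-1}(B))$ on a dual box of volume $\approx |B|^{-1}$. Consequently
\begin{equation} \mu(K \cap \gamma^{-1}(B)) \lesssim |B|^{p'/q}. \label{knapp} \end{equation}
Taking $p = 2$ gives $q(t_0) \geq 2 \sigma(t_0)$.

Conversely, let $\sigma > \max\{\sigma(t_0),d_*+1\}$. For a finite measure, \eqref{oberlin} remains true when $\sigma$ is increased. So it holds with this $\sigma$ on some neighborhood of $t_0$. Since $m \leq \sigma$, Theorem \ref{mainthm} gives \eqref{ext} on a smaller neighborhood for $p = 2$ and all $q > 2\sigma$. \qed

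\subsection{Affine measure: Proof of Theorem \ref{affinethm}}

Let $\sigma := Q/d \geq d+1$. Only two properties of the density $w_\gamma$ of $\mu_{\mathcal A}$ are needed, both from \cite{gressman2018}. The first is its transformation law. If $T \in \GL{n}(\R)$, $v \in \R^n$ and $\Psi$ is a diffeomorphism, then
\begin{equation} w_{T \gamma \circ \Psi + v} = |\det T|^{1/\sigma} \, |\det \Psi'| \, (w_\gamma \circ \Psi). \label{transform} \end{equation}
The second is its comparability to a power of the size of finitely many invariant polynomials. That is, $w_\gamma \approx |F_\gamma|^\vartheta$ for some $\vartheta > 0$, where $F_\gamma$ is a fixed vector-valued polynomial in the derivatives of $\gamma$ of orders $1$ through $n$. In particular, $\mu_{\mathcal A}$ is admissible.

The proof of Theorem \ref{mainthm} used \eqref{oberlin} only to obtain \eqref{key}, so it suffices to verify \eqref{key} directly. In Section \ref{lowersec}, increase the degree of $\tilde \gamma$ so that $|F_\gamma - F_{\tilde \gamma}| \lesssim \nu^{\beta_2}$ on $\Sigma$. Then \eqref{wlower} gives $w_{\tilde \gamma} \circ \psi \gtrsim h$ on $U'$. By \eqref{transform}, $w_\Gamma \gtrsim \nu$ on $U'$.

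Apply Lemma \ref{halflem} to $T\Gamma$ and $U'$, and write $G := G(T\Gamma)$. By Cauchy's estimates, the derivatives of $S T \Gamma \circ \Psi$ at the origin are bounded. Therefore
\[ 1 \gtrsim w_{S T \Gamma \circ \Psi}(0) \gtrsim \left( G^{-1/2} |\det T| \right)^{1/\sigma} G^{-1/2} \, \nu, \]
which is \eqref{key}.

Finally, if \eqref{affinest} held for some $q < 2Q/d$, then by \eqref{knapp} the restriction of $\mu_{\mathcal A}$ to $K$ would satisfy \eqref{oberlin} with $\sigma = q/2 < Q/d$. By \cite[Theorem 1]{gressman2019}, it would then be the zero measure. \qed

\subsection{The threshold}
\label{thresholdsec}

An argument based on the Hausdorff--Young inequality for $m$-fold products needs $m \leq q/2$. It also needs the $m$-fold sumset of the submanifold to have positive measure. Below the threshold of Theorem \ref{mainthm}, these requirements can conflict.

Fix $m \geq 2$, let $k := 3m-2$, and let $\gamma(t) := (t, t t^T)$, where $t$ is a real $k \times 3$ matrix. Then $d = 3k$, $n = d + k(k+1)/2$ and $Q/d = m + \frac23$. So at most $m$ factors are available when $q$ is near $2Q/d$. But
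\[ \sum_{i=1}^m t_i t_i^T - \frac1m \Big( \sum_{i=1}^m t_i \Big) \Big( \sum_{i=1}^m t_i \Big)^T \]
has rank at most $3(m-1) < k$, so the $m$-fold sumset lies in a hypersurface. In this example $Q/d$ is asymptotic to $d_*/3$ as $m \rightarrow \infty$. Lowering the threshold by more than a constant factor would thus require a different estimate in the broad case.

\section{Appendix}
\label{appendix}

This Appendix proves the two elementary lemmas used in Section \ref{proofsec}. The first is a soft version of Yomdin's method of covering by graphs of Taylor polynomials \cite{yomdin1987}. The numbers $\epsilon$, $N$ and $\kappa$ are as in Section \ref{proofsec}.

\begin{lemma} \label{coverlem}
Let $\mathcal P$ be a compact set of nonzero vector-valued polynomials of bounded degree on $\R^d$, and let $0 < \eta < 1$. There is a $\delta > 0$ such that, for each $P \in \mathcal P$, the set $\{ z \in \overline U : |P(z)| \leq \delta \}$ is covered by finitely many cells $\Sigma' \subset U^*$ satisfying
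\[ \sum |\Sigma'|^\epsilon \leq \eta \quad \mbox{and} \quad \diam \Sigma' \leq \eta |\Sigma'|^\kappa. \]
\end{lemma}

\begin{proof}
By compactness, it suffices to cover the zeros in $\overline U$ of one nonzero scalar polynomial $P$ by the interiors of countably many such cells. The inclusion $\Sigma' \subset U^*$ is automatic for those cells which meet $\overline U$.

The zero set of $P$ lies in a countable union of compact pieces of smooth graphs of the form $z_i = \varphi(z_1,\ldots,z_{i-1})$. This follows by induction on the degree. If $z_i$ is the last variable occurring in $P$, the Implicit Function Theorem applies wherever $\partial_i P \neq 0$. The remaining zeros are zeros of the nonzero polynomial $\partial_i P$.

It is therefore enough to cover one such piece with $\sum |\Sigma'|^\epsilon$ as small as desired. Cover its projection along $z_i$ by $O(\theta^{1-d})$ open cubes of side $\theta$. Over each cube, take the set where $z_i$ is within $\theta^N$ of a Taylor polynomial of $\varphi$ of degree $N$. For small $\theta$, these sets are cells whose interiors cover the piece. Each has volume $\approx \theta^{N+d-1}$ and diameter $\lesssim \theta$. Both requirements hold for small $\theta$, because $\epsilon N > d$ and $\kappa (N+d-1) < 1$.
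\end{proof}

\begin{lemma} \label{multlem}
Let $\Theta, \tilde \Theta : [-1,2]^k \rightarrow \R^n$ have $C^2$ norms at most $C_0$, and suppose that $\tilde \Theta$ is a polynomial of degree at most $D$. Let $0 < \theta \leq 1$, and let $X \subset [0,1]^k$ be a Borel set at each point of which some $n \times n$ minor of $\Theta'$ has magnitude at least $\theta$. There are constants $c, C > 0$, depending only on $k$, $n$, $D$ and $C_0$, with the following property. If $\| \Theta - \tilde \Theta \|_{C^1} \leq c \theta^2$, then the pushforward by $\Theta$ of Lebesgue measure on $X$ has density at most $C / \theta$.
\end{lemma}

\begin{proof}
Partition $X$ according to which minor is large, and freeze the other variables. By Fubini's Theorem, it suffices to treat the case $k = n$. By the change of variables formula, it then suffices to bound the number of solutions $z \in X$ of $\Theta(z) = \xi$, uniformly in $\xi$.

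At such a point, $|\Theta'(z) v| \geq c_1 \theta |v|$ for all $v$. If $c$ and $c_2$ are small, then on the ball of radius $2 c_2 \theta$ about $z$, both $\Theta'$ and $\tilde \Theta'$ are within $c_1 \theta / 2$ of $\Theta'(z)$. Both maps are thus injective on this ball and have invertible derivatives there. The image under $\tilde \Theta$ of the concentric open ball of radius $c_2 \theta$ contains the open ball of radius $c_1 c_2 \theta^2 / 2$ about $\tilde \Theta(z)$. It therefore contains $\xi$ when $c < c_1 c_2 / 2$.

By the injectivity of $\Theta$, the smaller balls about distinct solutions are disjoint. So distinct solutions give distinct nondegenerate solutions of $\tilde \Theta = \xi$. By B\'ezout's Theorem there are at most $D^n$ of these.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adlandsvik1988} B. \r{A}dlandsvik, \emph{Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. \textbf{392} (1988).

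\bibitem{bll2017} J.-G. Bak, J. Lee, and S. Lee, \emph{Bilinear restriction estimates for surfaces of codimension bigger than one}, Anal. PDE \textbf{10} (2017).

\bibitem{bcct2008} J. Bennett, A. Carbery, M. Christ, and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008).

\bibitem{bc2023} A. T. Blomenhofer and A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{bg2011} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011).

\bibitem{clmp2025} Z. Cao, J. Li, C. Miao, and Y. Pang, \emph{Weighted $L^2$ restriction and comparison of nondegeneracy conditions for quadratic manifolds of arbitrary codimensions}, arXiv:2506.18657.

\bibitem{cmp2024} Z. Cao, C. Miao, and Y. Pang, \emph{Sharp restriction estimates for some degenerate higher codimensional quadratic surfaces}, arXiv:2404.09020.

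\bibitem{christ1985} M. Christ, \emph{On the restriction of the Fourier transform to curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc. \textbf{287} (1985).

\bibitem{drury1985} S. W. Drury, \emph{Restrictions of Fourier transforms to curves}, Ann. Inst. Fourier \textbf{35} (1985).

\bibitem{dv2026} J. Duncan and A. Vargas, \emph{Sharp $L^4$ restriction estimates for surfaces of codimension two in $\R^5$}, arXiv:2607.16113.

\bibitem{gressman2019} P. T. Gressman, \emph{On the Oberlin affine curvature condition}, Duke Math. J. \textbf{168} (2019); arXiv:1709.01903.

\bibitem{gressman2021} P. T. Gressman, \emph{$L^p$-improving estimates for Radon-like operators and the Kakeya-Brascamp-Lieb inequality}, Adv. Math. \textbf{387} (2021).

\bibitem{hhh2026} P. Harris, J. Hou, and X. Huang, \emph{Higher rank spectral projector estimates and a Stein--Tomas restriction theorem}, arXiv:2610.29721.

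\bibitem{im2016} I. A. Ikromov and D. M\"uller, \emph{Fourier restriction for hypersurfaces in three dimensions and Newton polyhedra}, Ann. of Math. Stud. 194, Princeton University Press, 2016.

\bibitem{iosevich1999} A. Iosevich, \emph{Fourier transform, $L^2$ restriction theorem, and scaling}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{2} (1999).

\bibitem{mockenhaupt1996} G. Mockenhaupt, \emph{Bounds in Lebesgue spaces of oscillatory integral operators}, Habilitationsschrift, Universit\"at Siegen, 1996.

\bibitem{nenashev2017} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017).

\bibitem{oberlin2003} D. M. Oberlin, \emph{Affine dimension: measuring the vestiges of curvature}, Michigan Math. J. \textbf{51} (2003).

\bibitem{prestini1978} E. Prestini, \emph{A restriction theorem for space curves}, Proc. Amer. Math. Soc. \textbf{70} (1978).

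\bibitem{stovall2016} B. Stovall, \emph{Uniform estimates for Fourier restriction to polynomial curves in $\R^d$}, Amer. J. Math. \textbf{138} (2016).

\bibitem{tomas1975} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975).

\bibitem{yomdin1987} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987).

\end{thebibliography}

\end{document}
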